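\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

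\begin{document}

\title[The equivariant stable rank filtration]
{The equivariant stable rank filtration, Brauer relations, and a sharp form of the $bu$ Whitehead conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\Rcal_m\}$ be the stable rank filtration of connective complex $K$-theory, regarded as a filtration of $G$-spectra for a finite group $G$. We find the least integer $c$ such that, at a prime $p$, every homotopy class of $\Rcal_m$ that vanishes in $bu$ already vanishes in $\Rcal_{cm}$. It is the larger of $p$ and the rank needed to derive the relations among monomial characters of $G$, and we compute it for all solvable groups. This tells us which finite groups satisfy the equivariant form of the $bu$ Whitehead conjecture of Arone and Lesh. The proof splits off a summand of the filtration that satisfies the conjecture for every $G$, and we determine the exact connectivity of the subquotients of this summand.
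\end{abstract}

\maketitle

\section{Introduction}

In \cite{AL10}, Arone and Lesh studied the filtration
\[
*=\Rcal_0\longrightarrow\Rcal_1\longrightarrow\Rcal_2\longrightarrow\cdots\longrightarrow\Rcal_\infty=bu
\]
of connective complex $K$-theory by rank. They identified it with the stable rank filtration of Rognes \cite{Rognes}. They also proved that the spectrum $A_m$ of \cite{AL07} is the homotopy pushout of $\Sp^m\leftarrow\Rcal_m\to bu$, where $\Sp^m$ is the $m$-th symmetric power of the sphere spectrum. From this they deduced that $\Qcal_m=\Rcal_m/\Rcal_{m-1}$ vanishes unless $m$ is a prime power, in which case its homotopy begins in dimension $2m-2$. They conjectured, moreover, that the filtration satisfies an analogue of the Whitehead conjecture, which Kuhn and Priddy had proved for symmetric powers \cite{Kuhn82,KP}. In this paper we extend both the connectivity theorem and the conjectured statement, in sharp form, to the equivariant $K$-theory of an arbitrary finite group.

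We first recall the conjecture. Fix a prime $p$; from now on all spectra are localized at $p$. With the convention $\Rcal_{p^{-1}}=*$, put
\[
\Mbar(k)=\Sigma^{-k}\Rcal_{p^k}/\Rcal_{p^{k-1}},\qquad E_k=\Sigma^{-k}bu/\Rcal_{p^{k-1}}.
\]
The cofiber sequences
\[
E_{k+1}\longrightarrow\Mbar(k)\longrightarrow E_k\xrightarrow{\ \delta_k\ }\Sigma E_{k+1}
\]
splice together into a chain complex of spectra
\begin{equation}\label{eq: complex}
\cdots\longrightarrow\Mbar(2)\longrightarrow\Mbar(1)\longrightarrow\Mbar(0)\longrightarrow bu.
\end{equation}
The complex is called \emph{exact} if every $\Omega^\infty\Mbar(k)\to\Omega^\infty E_k$ has a homotopy section, or equivalently if every $\Omega^\infty\delta_k$ is null. The reduced $bu$ Whitehead conjecture says that \eqref{eq: complex} is exact. It implies that the kernel of $\pi_*\Rcal_m\to\pi_*bu$ dies in $\pi_*\Rcal_{pm}$. The section for $k=0$ is due to Segal \cite{Segal73}, and a proof of the conjecture by Arone and Lesh is announced in \cite{ABL}.

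Hausmann and Ostermayr \cite{HO} lifted the filtration to genuine $G$-spectra. They described its subquotients and its effect on $\pi_0^G$, in parallel with Schwede's work on symmetric powers \cite{Sch17}. Schwede \cite{Sch26} constructed an equivariant section for $k=0$. For $k=1$ there is an obstruction from representation theory, which we now describe.

For a finite group $G$, let $\Lambda_m(G)$ be the $\Zp$-module generated by the $G$-conjugacy classes $[H,W]$ of pairs consisting of a subgroup $H\le G$ and an isomorphism class of complex $H$-representations $W$ with $\dim W\le m$. The relations are
\begin{equation}\label{eq: relations}
[H,W\oplus W']=[H,W]+[H,W'],\qquad [K,W]=[H,\Ind_K^HW],
\end{equation}
imposed whenever all the representations shown have dimension at most $m$. By \cite{HO}, $\pi_0^G\Rcal_m\cong\Lambda_m(G)$. Induction maps $\Lambda_1(G)$ onto the representation ring $RU(G)_{(p)}$, by Brauer's theorem. We call the elements of the kernel \emph{Brauer relations}.

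\begin{definition}
Let $w_p(G)$ be the least integer $w\ge p$ such that every Brauer relation maps to zero in $\Lambda_w(G)$.
\end{definition}

Inducing up to $G$ shows that $w_p(G)\le\max(p,|G|)$. Our main theorem says that this algebraic invariant governs every stage of the filtration and every dimension. We call a complex of $G$-spectra \emph{$G$-exact} if, after $p$-completion, the required sections exist $G$-equivariantly.

\begin{theorem}\label{thm: main}
Let $G$ be a finite group and let $c$ be a positive integer. The equality
\begin{equation}\label{eq: kernels}
\ker\bigl(\pi_j^H\Rcal_m\to\pi_j^Hbu\bigr)=\ker\bigl(\pi_j^H\Rcal_m\to\pi_j^H\Rcal_{cm}\bigr)
\end{equation}
holds for all $j$, all $m\ge1$, and all $H\le G$ if and only if $c\ge w_p(G)$. The complex \eqref{eq: complex} is $G$-exact if and only if $w_p(G)=p$.
\end{theorem}

For the trivial group the proof needs no completion, and it gives the conjecture as stated in \cite{AL10}. We do not use the work announced in \cite{ABL}.

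For solvable groups the constant can be read off from the subquotients. A group is \emph{$p$-elementary} if it has the form $C\times P$, with $C$ cyclic of order prime to $p$ and $P$ a $p$-group. Consider the subquotients of $G$ of the form $V\rtimes L$, where $L$ is $p$-elementary and $V$ is an irreducible $\mathbb{F}_q[L]$-module for some prime $q$. Let $v_p(G)$ be the maximum of $p$ and the orders $|V|$ that occur.

\begin{theorem}\label{thm: solvable}
For every finite group, $w_p(G)\ge v_p(G)$. Equality holds if $G$ is solvable.
\end{theorem}

At $p=2$, therefore, \eqref{eq: complex} is $G$-exact precisely for $2$-groups. At odd primes there are many more examples. For supersolvable $G$, the optimal constant is the largest prime dividing $p|G|$. For the alternating group on four letters it is $\max(p,4)$. A compact Lie group of positive dimension has subgroups of every prime order, so no constant works for all of its subgroups.

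Behind Theorem~\ref{thm: main} is a splitting of the filtration. The ring $\pi_0^G\Rcal_1$ acts on every $\Rcal_m$, and one of its idempotents separates the part that resolves $bu$ from the part that carries the obstruction.

\begin{theorem}\label{thm: splitting}
For every finite group $G$ there is an idempotent $e\in\pi_0^G\Rcal_1$ with the following properties.
\begin{enumerate}
\item We have $e\,bu\simeq bu$, and the map $(1-e)\Rcal_m\to(1-e)\Rcal_{w_p(G)m}$ is null for every $m$.
\item The summand $e\Mbar(\bullet)\to bu$ of \eqref{eq: complex} is $G$-exact.
\item The $G$-spectrum $e\Qcal_m$ is contractible unless $m$ is a power of $p$. Let $r$ be the largest rank of an elementary abelian $p$-group that is a subquotient of $G$, and put $s=\min(k,r)$. Then the lowest nonzero homotopy Mackey functor of $e\Qcal_{p^k}$ is in dimension
\[
2p^{k-s}-2+s.
\]
\end{enumerate}
If $G$ is a $p$-group, then $e=1$.
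\end{theorem}

For the trivial group, part (3) is the dimension $2m-2$ found in \cite{AL10}. Following \cite{HO}, define $A_m$ equivariantly by the pushout above, so that $A_0=bu$ and $A_\infty=H\underline{\Z}$. Our methods also give the equivariant form of the unreduced conjecture of \cite{AL07,AL10}.

\begin{corollary}\label{cor: unreduced}
For $H\le G$, the kernel of $\pi_*^HA_m\to\pi_*^HH\underline{\Z}$ dies in $A_1$ if $m=0$, and in $A_{w_p(G)m}$ if $m\ge1$. If $w_p(G)=p$, then the spectra $T(k)=\Sigma^{-k-1}A_{p^k}/A_{p^{k-1}}$, where $A_{p^{-1}}=A_0$, form a $G$-exact complex over the fiber of $bu\to H\underline{\Z}$.
\end{corollary}

Two questions remain. For nonsolvable groups, $w_p(G)$ is determined by a finite calculation with \eqref{eq: relations}, but we have no closed formula, and Example~\ref{ex: A5} shows that it can exceed $v_p(G)$. Also, although the statements about homotopy groups are $p$-local, we construct the equivariant sections only after $p$-completion.

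The paper is organized as follows. Section~\ref{sec: fixed} lists the results that we quote and analyzes the geometric fixed points of the filtration. Section~\ref{sec: p-groups} treats exactness and connectivity for $p$-groups. Section~\ref{sec: general} constructs the idempotent $e$ and proves the results stated above.

\section{The filtration and its fixed points}\label{sec: fixed}

In Section~\ref{sec: background} we fix a model for the filtration and state what we need from the literature. In Section~\ref{sec: geometric} we express its geometric fixed points as values of equivariant homology theories, and we use this to reduce from $C\times P$ to $P$.

\subsection{Background}\label{sec: background}

All groups are finite, except for unitary groups and the compact Lie groups denoted by $\Gamma$. A $G$-spectrum is \emph{$n$-connective} if its groups $\pi_j^H$ vanish for all $j<n$ and all $H\le G$. We write $X^\wedge$ for the $p$-completion of $X$, and $\widehat H$ for the group of linear characters of $H$.

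Let $\Ucal$ be a complex inner product space and $B$ a based space. Let $\Ccal_m(\Ucal,B)$ be the space of finite configurations in $B$ labeled by pairwise orthogonal subspaces of $\Ucal$ of total dimension at most $m$. Labels are added when points collide and are discarded at the basepoint. As in \cite{HO} and \cite[Section~6.3]{Sch18}, $\Rcal_m$ is the orthogonal spectrum
\[
V\longmapsto\Ccal_m(\operatorname{Sym}(V\otimes\C),S^V).
\]
We refer to these sources for the cofibrancy properties of the construction. The orthogonal spectrum determines a genuine $G$-spectrum for every $G$, whose underlying spectrum has trivial action. For $m=\infty$ it gives connective $G$-equivariant $K$-theory. For a fixed $G$, the symmetric algebra can be replaced by any complete complex $G$-universe $\Ucal$.

The tensor product of labels gives pairings
\begin{equation}\label{eq: pairing}
\Rcal_n\wedge\Rcal_m\longrightarrow\Rcal_{nm}
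\end{equation}
that are compatible with the inclusions. In particular, $\Rcal_1$ is a commutative ring spectrum, each $\Rcal_n/\Rcal_m$ is a module over it, and the inclusions and projections are module maps.

\begin{theorem}[Hausmann--Ostermayr \cite{HO}]\label{thm: HO}\hfill
\begin{enumerate}
\item There is an equivalence $\Qcal_m\simeq\Sigma^\infty E_GU(m)_+\wedge_{U(m)}|\mathcal{L}_m|^\diamond$. Here $E_GU(m)$ is the universal $G$-equivariant principal $U(m)$-bundle, $\mathcal{L}_m$ is the topological poset of proper orthogonal decompositions of $\C^m$, and $\diamond$ denotes unreduced suspension.
\item There are isomorphisms $\pi_0^G\Rcal_m\cong\Lambda_m(G)$, compatible with the filtration and with transfer, restriction, and inflation.
\end{enumerate}
\end{theorem}

Part (2) is the presentation of the global functor $\underline{\pi}_0\Rcal_m$ in \cite{HO}, evaluated at a finite group. Since $|\mathcal{L}_m|$ has finitely many $U(m)$-cells, part (1) shows that $\Rcal_m$ is built from finitely many suspensions of spectra $\Sigma^\infty_+B_G\Gamma$. Hence every $\Rcal_n/\Rcal_m$ is $0$-connective, with finitely generated equivariant homotopy groups. Completion tensors these groups with $\Z_p$, and so it detects the vanishing of both groups and homomorphisms.

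\begin{theorem}[Arone--Lesh \cite{AL10}]\label{thm: AL}
Nonequivariantly, $\Qcal_m$ is contractible at $p$ unless $m$ is a power of $p$. The spectrum $\Qcal_{p^k}$ is a retract of $\Sigma^k\Sigma^\infty_+B\Gamma_k$ for a compact Lie group $\Gamma_k$, and its lowest nonzero homotopy group is in dimension $2p^k-2$.
\end{theorem}

Applying the first assertion at another prime shows that the homotopy groups of $\Qcal_{p^k}$ are finite for $k\ge1$.

Call a spectrum $X$ with a genuine action of a $p$-group $P$ \emph{$p$-cofree} if $X^Q\to X^{hQ}$ is an equivalence after $p$-completion for all $Q\le P$. We use the following forms of the Segal conjecture and of Atiyah's completion theorem.

\begin{theorem}\label{thm: completion}
Let $P$ be a $p$-group.
\begin{enumerate}
\item \textup{(May--Snaith--Zelewski \cite{MSZ})} For every compact Lie group $\Gamma$, the $P$-spectrum $\Sigma^\infty_+B_P\Gamma$ is $p$-cofree.
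\item \textup{(Atiyah \cite{Atiyah})} The map $\pi_j^Pbu^\wedge\to\pi_jF(BP_+,bu^\wedge)$ is an isomorphism for $j\ge0$.
\end{enumerate}
\end{theorem}

\subsection{Geometric fixed points}\label{sec: geometric}

Fix a group $H$ and a complete $H$-universe $\Ucal$. For a based $H$-complex $B$, let $N_m^H(B)$ be the spectrum with $n$-th space $\Ccal_m(\Ucal,S^n\wedge B)^H$. The fixed points of a subquotient split according to the isomorphism type $V$ of the sum of the labels:
\[
\bigl(\Ccal_m(\Ucal,B)/\Ccal_{m-1}(\Ucal,B)\bigr)^H=\bigvee_{\dim V=m}\Ccal_V^H(B).
\]
Let $N_V^H(B)$ be the spectrum with $n$-th space $\Ccal_V^H(S^n\wedge B)$.

Write the real regular representation of $H$ as $\rho=\mathbb{R}\oplus\bar\rho$, and put $S_H=S^{\infty\bar\rho}$. The $H$-fixed set of $S_H$ is $S^0$, and the fixed sets of proper subgroups are contractible. Geometric fixed points are computed by $\pi_j\Phi^HX=\operatorname{colim}_n\pi_{j+n}X(n\rho)^H$. Letting the multiples of $\bar\rho$ go to infinity first, we obtain
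\begin{equation}\label{eq: geometric}
\Phi^H\Rcal_m\simeq N_m^H(S_H),\qquad \Phi^H\Qcal_m\simeq\bigvee_{\dim V=m}N_V^H(S_H).
\end{equation}

We will use the following standard observation several times.

\begin{lemma}\label{lem: axes}
Let $F$ be a $\Gamma$-space in several variables, with $F(*,\dots,*)=*$. Then the maps
\[
\bigvee F(*,\dots,S^n,\dots,*)\longrightarrow F(S^n,\dots,S^n)
\]
form a stable equivalence.
\end{lemma}

\begin{proof}
Take a simplicial model of $S^n$ that is a point in degrees below $n$. The cofiber is then the realization of a multisimplicial space that is a point unless at least two of the degrees are $n$ or more. It is therefore $(2n-1)$-connected.
\end{proof}

\begin{lemma}\label{lem: orbits}
The functors $N_m^H$ and $N_V^H$ preserve wedges and cofiber sequences. For $K\le H$,
\[
N_V^H(H/K_+)\simeq\bigvee_{(W,j)}\Qcal_j,
\]
where $W$ is an irreducible $K$-representation with $V\cong(\Ind_K^HW)^{\oplus j}$, and $\Qcal_j$ is taken nonequivariantly.
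\end{lemma}

\begin{proof}
On based $H$-sets, the functors preserve filtered unions, and they preserve finite wedges by Lemma~\ref{lem: axes}. On simplicial $H$-sets they are computed degreewise. Every inclusion of based $H$-sets is the inclusion of a wedge summand, so the first assertion follows.

Let $T$ have trivial action. An $H$-fixed configuration in $T\wedge H/K_+$ is determined by its part over the identity coset. This part is a $K$-fixed configuration in $T$ whose total label $V'$ is orthogonal to its translates by elements outside $K$. For a given isomorphism type $V'$, dropping the orthogonality condition replaces the space of $H$-isometries $\Ind_K^HV'\to\Ucal$ by the space of $K$-isometries $V'\to\Ucal$. Both are contractible free $\Aut_K(V')$-spaces. Hence
\[
\Ccal_V^H(T\wedge H/K_+)\simeq\bigvee_{\Ind V'\cong V}\Ccal_{V'}^K(T).
\]
If $V'$ contains the irreducible representation $W$ with multiplicity $j_W$, then Schur's lemma identifies $\Ccal_{V'}^K(T)$ with the smash product of the spaces $(\Ccal_{j_W}/\Ccal_{j_W-1})(\C^\infty,T)$ for $j_W>0$. By Lemma~\ref{lem: axes}, this is stably trivial unless there is only one factor.
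\end{proof}

Now let $L=C\times P$ be $p$-elementary. Regard elements of $\Zp[\widehat C]$ as functions on $C$, and also as elements of $\pi_0^L\Rcal_1$. The characteristic function of the set of generators of $C$ is the idempotent
\[
\eps_C=\prod_{q}\Bigl(1-\frac1q\sum_{\chi^q=1}\chi\Bigr),
\]
where $q$ runs over the primes dividing $|C|$. Let $I_C=\eps_C\Zp[\widehat C]$, a finitely generated free $\Zp$-module. We write $I_C\otimes X$ for a wedge of copies of $X$ indexed by a basis.

\begin{proposition}\label{prop: cyclic}
Let $X$ be a shift of $\Rcal_n/\Rcal_m$, where $0\le m\le n\le\infty$, or the $p$-completion of such a spectrum. For every based $L$-complex $A$ there is an isomorphism
\[
\eps_C[\Sigma^\infty A,X]^L\cong I_C\otimes[\Sigma^\infty A^C,X]^P,
\]
natural for the inclusions and projections among these spectra.
\end{proposition}

\begin{proof}
The element $\eps=\eps_C$ restricts to zero on each subgroup that does not contain $C$. So $\eps X$ is trivial on those subgroups, and
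\[
[\Sigma^\infty A,\eps X]^L\cong[\Sigma^\infty A^C,(\eps X)^C]^P,\qquad (\eps X)^C\simeq\Phi^C(\eps X).
\]
Inflation followed by multiplication gives a natural map of $P$-spectra $I_C\otimes X\to(\eps X)^C$. It suffices to prove that this is an equivalence for $X=\Rcal_m$ with $m<\infty$, and we can check this on geometric fixed points.

Let $Q\le P$ and $H=C\times Q$, so that $(S_H)^C=S_Q$. By \eqref{eq: geometric}, the map to be checked is the $\eps$-summand of the composite
\[
\bigvee_{\chi\in\widehat C}N_m^Q(S_Q)\longrightarrow N_m^H(S_Q)\longrightarrow N_m^H(S_H).
\]
Here $\chi$ acts by tensoring the labels with $\chi$.

Since $C$ acts trivially on $S_Q$, the labels of an $H$-fixed configuration in $S^n\wedge S_Q$ split into $C$-isotypic parts. Such a configuration is thus a tuple of $Q$-fixed configurations, indexed by $\widehat C$, of total rank at most $m$. The first map is an equivalence by Lemma~\ref{lem: axes}.

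For the second map, Lemma~\ref{lem: orbits} reduces us to showing that $\eps$ annihilates $\pi_*N_m^H(H/K_+)$ when $K$ does not contain $C$. There is then a prime $q$ dividing $|C|$ such that every $\chi\in\widehat C$ with $\chi^q=1$ is trivial on $K$. For such a $\chi$, apply to the labels over a coset $gK$ the isometry
\[
\Ucal\longrightarrow\Ucal\oplus(\Ucal\otimes\chi),\qquad u\longmapsto\bigl(\cos(t)\,u,\ \sin(t)\,\chi(g)\,u\bigr),\qquad 0\le t\le\pi/2.
\]
This operation is $H$-equivariant, preserves the orthogonality of labels, and commutes with the suspension maps. It gives a homotopy from the action of $1$ to the action of $\chi$. Thus the factor of $\eps$ indexed by $q$ acts as zero.
\end{proof}

\section{Groups of prime power order}\label{sec: p-groups}

In this section $P$ is a $p$-group. In Section~\ref{sec: exact} we use the completion theorems to show that $\Mbar(k)$ is $0$-connective as a $P$-spectrum, and we deduce exactness from the fact that this holds for all $P$ at once. In Section~\ref{sec: connectivity} we find the precise connectivity. The Segal conjecture for elementary abelian groups also enters, in a different way, into Kuhn's later proof of the classical Whitehead conjecture \cite{Kuhn15}.

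\subsection{Exactness}\label{sec: exact}

Our goal is the following proposition.

\begin{proposition}\label{prop: exact}
For every based $P$-complex $A$ and every $k\ge0$, the map
\[
(\delta_k)_*\colon[\Sigma^\infty A,E_k^\wedge]^P\longrightarrow[\Sigma^\infty A,\Sigma E_{k+1}^\wedge]^P
\]
is zero. If $P$ is trivial, this also holds without completion.
\end{proposition}

\begin{lemma}\label{lem: Borel}\hfill
\begin{enumerate}
\item The $P$-spectrum $\Qcal_m$ is contractible if $m$ is not a power of $p$, and it is $k$-connective if $m=p^k$.
\item For $X=bu/\Rcal_m$ and $j\ge0$, the map $\pi_j^PX^\wedge\to\pi_jF(BP_+,X^\wedge)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorems~\ref{thm: HO}(1) and~\ref{thm: completion}(1), the spectra $\Qcal_m$ and $\Rcal_m$ are $p$-cofree. For $Q\le P$, the completion of $\Qcal_m^Q$ is therefore $F(BQ_+,\Qcal_m^\wedge)$. By Theorem~\ref{thm: AL}, this is trivial unless $m=p^k$. In that case it is a retract of the completion of $\Sigma^k(\Sigma^\infty_+B_Q\Gamma_k)^Q$, which is $k$-connective. This proves (1).

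Since $\Rcal_m$ is $p$-cofree, the cofiber of $(X^\wedge)^P\to F(BP_+,X^\wedge)$ is the same for $X=bu/\Rcal_m$ as for $X=bu$. In the latter case its homotopy lies in negative dimensions, by Theorem~\ref{thm: completion}(2) and the connectivity of $bu$. This proves (2).
\end{proof}

Call a nonequivariant spectrum $Y$ a \emph{test spectrum} if it is bounded below, its homotopy groups are finite $p$-groups, and the unreduced group $Y^0(BP)$ vanishes for every finite $p$-group $P$. Call a space $Z$ \emph{negligible} if $Y^0(Z)=0$ for every test spectrum $Y$.

\begin{lemma}\label{lem: negligible}
The spaces $\Omega^\infty bu$ and $\Omega^\infty\Mbar(k)$ are negligible. The same is true if the spectra are first $p$-completed.
\end{lemma}

\begin{proof}
If $Y$ is a test spectrum with Brown--Comenetz dual $IY$, then
\[
Y^0(Z)\cong\operatorname{Hom}\bigl(\pi_0(IY\wedge Z_+),\mathbb{Q}/\Z\bigr).
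\]
Thus negligible spaces are closed under disjoint unions, retracts, and sequential homotopy colimits. Negligibility is also invariant under mod $p$ homology equivalences, because $Y$ is $p$-complete.

Let $\Gamma$ be a compact Lie group. Let $\Gamma'$ be the preimage of a Sylow $p$-subgroup of the Weyl group in the normalizer of a maximal torus. Then $B\Gamma'$ is mod $p$ equivalent to a sequential colimit of classifying spaces of finite $p$-groups \cite{Feshbach}, so it is negligible. The Euler characteristic of $\Gamma/\Gamma'$ is prime to $p$, so the Becker--Gottlieb transfer shows that $Y^0(B\Gamma)\to Y^0(B\Gamma')$ is injective. Hence $B\Gamma$ is negligible.

Before or after completion, each component of $\Omega^\infty bu$ is mod $p$ equivalent to $\operatorname{colim}_nBU(n)$. By the Barratt--Priddy--Quillen--Segal theorem \cite{Segal74}, each component of $\Omega^\infty\Sigma^\infty_+B\Gamma_k$ is mod $p$ equivalent to $\operatorname{colim}_nB(\Sigma_n\wr\Gamma_k)$. Finally, $\Omega^\infty\Mbar(k)$ is a retract of $\Omega^\infty\Sigma^\infty_+B\Gamma_k$ by Theorem~\ref{thm: AL}.
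\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: exact}]
By Lemma~\ref{lem: Borel}(1), the spectrum $\Sigma E_{k+1}=\Sigma^{-k}bu/\Rcal_{p^k}$ is $1$-connective as a $P$-spectrum for every $P$. Its nonequivariant homotopy groups are finite $p$-groups. By Lemma~\ref{lem: Borel}(2), it is a test spectrum.

We first work nonequivariantly, with or without completion. Suppose that $\Omega^\infty E_k$ is negligible, as is the case for $k=0$. Then the composite
\[
\Sigma^\infty\Omega^\infty E_k\longrightarrow E_k\xrightarrow{\ \delta_k\ }\Sigma E_{k+1}
\]
is null, so $\Omega^\infty\delta_k$ is null. The resulting section gives an equivalence
\[
\Omega^\infty\Mbar(k)\simeq\Omega^\infty E_{k+1}\times\Omega^\infty E_k.
\]
By Lemma~\ref{lem: negligible}, $\Omega^\infty E_{k+1}$ is negligible. By induction, $\Omega^\infty\delta_k$ is null for all $k$.

For general $P$, Lemma~\ref{lem: Borel}(2), applied to all subgroups, shows that
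\[
\Sigma E_{k+1}^\wedge\longrightarrow F(EP_+,\Sigma E_{k+1}^\wedge)
\]
induces a $P$-equivalence of infinite loop spaces. A $P$-map $\Sigma^\infty A\to\Sigma E_{k+1}^\wedge$ is therefore null if the associated nonequivariant map out of $\Sigma^\infty EP_+\wedge_PA$ is null. If the $P$-map factors through $\delta_k$, then so does the associated map, which is null by the preceding paragraph.
\end{proof}

\subsection{Connectivity}\label{sec: connectivity}

For $0\le s\le k$, put $d(k,s)=2p^{k-s}-2+s$. This is a decreasing function of $s$, and $d(k,k)=k$.

\begin{proposition}\label{prop: connectivity}
Let $F$ be the Frattini subgroup of $P$, and let $[P:F]=p^u$. The lowest nonzero homotopy group of $\Phi^P\Qcal_{p^k}$ is in dimension $d(k,\min(k,u))$.
\end{proposition}

Proper subgroups of $P$ have proper images in $P/F$. We may therefore use $B=S_{P/F}$ in place of $S_P$ in \eqref{eq: geometric}. The next lemma is a configuration space version of a theorem of Bergner, Joachimi, Lesh, Stojanoska, and Wickelgren \cite{BJLSW}, and it uses their idea of passing to an isotypic decomposition.

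\begin{lemma}\label{lem: scalar}
The spectrum $N_V^P(B)$ is contractible unless $F$ acts on $V$ by scalars.
\end{lemma}

\begin{proof}
Let $Z\le F$ be the subgroup that acts by scalars, and suppose $Z\ne F$. Choose a normal subgroup $J$ of $P$ with $Z<J\le F$ and $[J:Z]=p$. The image of $J$ is abelian and not scalar, so $V|_J$ is a sum of linear characters that are not all equal.

Choose representatives for the $P$-orbits of these characters. Let $P_i$ be their stabilizers and $V_i\subset V$ their eigenspaces. Since $J$ acts trivially on $B$, the labels of a $P$-fixed configuration split into $J$-eigenspaces. This gives a homeomorphism
\[
\Ccal_V^P(S^n\wedge B)\cong\bigwedge_i\Ccal_{V_i}^{P_i}(S^n\wedge B).
\]
If there are several factors, Lemma~\ref{lem: axes} applies. If there is one, then $P_1\ne P$, and $B$ is $P_1$-contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: connectivity}]
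Filter $B$ by isotropy. The subquotients are wedges of the spaces
\[
B_K=B^K\Big/\bigcup_{K'>K}B^{K'},\qquad F\le K\le P.
\]
Let $[P:K]=p^t$. Then $B_K$ is a based free $P/K$-complex with the homotopy type of a nonempty finite wedge of $t$-spheres. Indeed, $B_P=S^0$. For $t>0$, the space $B^K$ is contractible, and the union being collapsed is equivalent to the unreduced suspension of the Tits building of $P/K$. The Solomon--Tits theorem then applies.

Suppose that the lowest nonzero homotopy group $\pi$ of $N_V^P(P/K_+)$ is in dimension $n$. The spectral sequence of the skeletal filtration of $B_K$ shows that $N_V^P(B_K)$ is $(n+t)$-connective, with
\[
\pi_{n+t}N_V^P(B_K)\cong\bigl(\widetilde H_t(B_K)\otimes\pi\bigr)_{P/K}.
\]
These coinvariants are nonzero, because a $p$-group is acting on a nonzero finitely generated $\Zp$-module.

We now prove the lower bound. If $u>k$, it follows from Lemma~\ref{lem: Borel}(1), so assume $u\le k$. By Lemma~\ref{lem: scalar}, we need only consider those $V$ on which $F$ acts by scalars. Suppose $V\cong(\Ind_K^PW)^{\oplus j}$, with $W$ irreducible of dimension $p^a$. Then $F$ acts on $W$ by scalars, so $p^{2a}\le[K:F]=p^{u-t}$. Put $i=u-t-a$, so that $i\ge a$ and $j=p^{k-u+i}$. By Lemma~\ref{lem: orbits} and Theorem~\ref{thm: AL}, the contribution of $(K,W)$ begins in dimension $t+2j-2$, and
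\[
t+2j-2-d(k,u)=2p^{k-u}(p^i-1)-(i+a)\ge2i-(i+a)\ge0.
\]

To see that the bound is attained, put $s=\min(k,u)$. Choose $K_0\ge F$ of index $p^s$, and let $V$ be the sum of $p^{k-s}$ copies of $\C[P/K_0]$. Suppose $V\cong(\Ind_K^PW)^{\oplus j}$, with $K\ge F$ and $W$ irreducible. The character of $V$ vanishes outside the normal subgroup $K$, so $K\ge K_0$. Then $W$ is a $P$-invariant linear character of $K/K_0$, so $V|_K$ is isotypic. This forces $K=K_0$ and $W=1$. Hence $N_V^P(B)\simeq N_V^P(B_{K_0})$, and its homotopy begins in dimension $s+2p^{k-s}-2$.
\end{proof}

\section{Arbitrary finite groups}\label{sec: general}

In Section~\ref{sec: idempotent} we construct $e$ and show that the summand it defines is detected on $p$-groups. In Section~\ref{sec: proofs} we treat the complementary summand by means of the pairings \eqref{eq: pairing}, and we prove Theorems~\ref{thm: main} and~\ref{thm: splitting} and Corollary~\ref{cor: unreduced}. In Section~\ref{sec: constant} we compute the constant.

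\subsection{The principal idempotent}\label{sec: idempotent}

Write $D(G)=\Lambda_1(G)=\pi_0^G\Rcal_1$. This is the $p$-localized ring of monomial representations, whose prime ideals and idempotents were studied by Dress \cite{Dress}. We give a direct construction of the idempotent that we need, modeled on the Brauer--Tate proof of Brauer's theorem.

Let $\Ocal$ be obtained from $\Zp$ by adjoining the $|G|$-th roots of unity. For $H\le G$, the quotient of $D(H)$ by the transfers from proper subgroups is $\Zp[\widehat H]$. Given $h\in H$, we restrict to $H$, pass to this quotient, and evaluate at $h$. The result is a ring homomorphism $\varphi_{H,h}\colon D(G)\to\Ocal$, and the double coset formula gives
\begin{equation}\label{eq: marks}
\varphi_{H,h}(\tr_K^Gy)=\sum_{gK\in(G/K)^H}\varphi_{H^g,h^g}(y).
\end{equation}
These homomorphisms are jointly injective: given a nonzero combination of basis elements $[K,\chi]$, take $H$ to be maximal among the subgroups that occur.

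Call the pair $(H,h)$ \emph{principal} if $H=C\times P$ is $p$-elementary and the $p'$-part of $h$ generates $C$.

\begin{proposition}\label{prop: idempotent}
There is a unique idempotent $e=e_G\in D(G)$ such that $\varphi_{H,h}(e)$ is $1$ for principal pairs and $0$ for all others. It restricts to $e_H$ for $H\le G$, it maps to $1$ in $RU(G)_{(p)}$, and it belongs to the ideal
\[
\mathfrak{a}=\sum_{L=C\times P}\tr_L^G\bigl(\eps_CD(L)\bigr),
\]
where $L$ runs over the $p$-elementary subgroups of $G$.
\end{proposition}

\begin{proof}
If $H\le L$ and $\varphi_{H,h}(\eps_C)\ne0$, then $(H,h)$ is principal. By \eqref{eq: marks}, every nonprincipal $\varphi_{H,h}$ vanishes on $\mathfrak{a}$. Let $\mathfrak{b}$ be the intersection of the kernels of the principal ones. Then $\mathfrak{a}\cap\mathfrak{b}=0$, and we claim that $\mathfrak{a}+\mathfrak{b}=D(G)$.

A maximal ideal containing $\mathfrak{b}$ has the form $\varphi_{H,h}^{-1}(\pp)$, where $(H,h)$ is principal and $\pp$ is a maximal ideal of $\Ocal$. Let $x$ be the $p'$-part of $h$, and write $H=C\times Q$ with $C=\langle x\rangle$. Modulo $\pp$ we have
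\[
\varphi_{H,h}[K,\chi]\equiv\sum_{gK\in(G/K)^H}\chi(x^g)\equiv\sum_{gK\in(G/K)^C}\chi(x^g)=\varphi_{C,x}[K,\chi].
\]
The first congruence holds because $p$-power roots of unity are $1$ modulo $\pp$. The second holds because $Q$ permutes $(G/K)^C$ without changing the summands.

Let $P$ be a Sylow $p$-subgroup of the centralizer $Z_G(x)$, and let $L=C\times P$. The characteristic function $z$ of $\{x\}\subset C$ lies in $\eps_C\Ocal[\widehat C]$, and \eqref{eq: marks} gives
\[
\varphi_{C,x}(\tr_L^Gz)=[Z_G(x):L]\not\equiv0\pmod{\pp}.
\]
Since $\tr_L^Gz\in\Ocal\otimes\mathfrak{a}$, our maximal ideal does not contain $\mathfrak{a}$. This proves the claim.

Take $e$ to be the component of $1$ in $\mathfrak{a}$. Uniqueness and compatibility with restriction follow from joint injectivity. The character of the image of $e$ in $RU(G)_{(p)}$ takes the value $\varphi_{\langle g\rangle,g}(e)=1$ at each $g\in G$.
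\end{proof}

\begin{corollary}\label{cor: detection}
For $X$ as in Proposition~\ref{prop: cyclic} and every based $G$-complex $A$, there is a natural injection
\[
[\Sigma^\infty A,eX]^G\longrightarrow\bigoplus_{C\times P\le G}I_C\otimes[\Sigma^\infty A^C,X]^P.
\]
\end{corollary}

\begin{proof}
Write $e=\sum_L\tr_L^G(a_L\eps_C)$. Frobenius reciprocity gives
\[
ey=\sum_L\tr_L^G(a_L\,\eps_C\res_Ly).
\]
So an element $y=ey$ is determined by the elements $\eps_C\res_Ly$. Now apply Proposition~\ref{prop: cyclic}.
\end{proof}

\subsection{Proofs of the main results}\label{sec: proofs}

The complementary summand is controlled by a single element of $\pi_0^G$.

\begin{lemma}\label{lem: complement}
If $1-e$ maps to zero in $\Lambda_w(G)$, then $(1-e)\Rcal_m\to(1-e)\Rcal_{wm}$ is null for every $m$.
\end{lemma}

\begin{proof}
Consider multiplication by $1-e$ on $\Rcal_m$, followed by the inclusion into $\Rcal_{wm}$. Under \eqref{eq: pairing}, this composite is multiplication by the image of $1-e$ in $\pi_0^G\Rcal_w$.
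\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: splitting}]
By Proposition~\ref{prop: idempotent}, $1-e$ is a Brauer relation. This and Lemma~\ref{lem: complement} give (1).

By Corollary~\ref{cor: detection} and Proposition~\ref{prop: exact}, $\delta_k$ annihilates $[\Sigma^\infty A,eE_k^\wedge]^G$ for every $A$. Taking $A=\Omega^\infty eE_k^\wedge$ gives (2).

For a $p$-group every pair is principal, so $e=1$. Corollary~\ref{cor: detection}, with $A=G/H_+$, now shows that $e\Qcal_m$ is $n$-connective if and only if $\Qcal_m$ is $n$-connective over every $p$-subgroup of $G$. The connectivity of a bounded below equivariant spectrum is the least connectivity of its geometric fixed points. Also, $r$ is the largest rank of the Frattini quotient of a $p$-subgroup. Thus (3) follows from Lemma~\ref{lem: Borel}(1) and Proposition~\ref{prop: connectivity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
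By Theorem~\ref{thm: splitting}(3), $eE_k$ is $0$-connective. By part (2) and finite generation, $e\delta_k$ is therefore zero on all equivariant homotopy groups.

Suppose that $c\ge p$ and that $1-e$ vanishes in $\Lambda_c(G)$; both hold if $c\ge w_p(G)$. Let $y\in\pi_j^H\Rcal_m$ map to zero in $\pi_j^Hbu$, and choose $k$ with $p^{k-1}\le m<p^k$. Then $e\Rcal_m\simeq e\Rcal_{p^{k-1}}$, and $ey$ is the boundary of a class in $\pi_{j+1}^He(bu/\Rcal_{p^{k-1}})$. That class is killed by $\delta_k$, so $ey$ dies in rank $p^k\le cm$. The class $(1-e)y$ dies in rank $cm$ by Lemma~\ref{lem: complement}. This proves \eqref{eq: kernels}.

Conversely, assume \eqref{eq: kernels}. The sphere spectrum is a retract of $\Rcal_1\simeq\Sigma^\infty_+\C P^\infty$, so the nonequivariant group $\pi_{2p-3}\Rcal_1$ is nonzero. It maps to zero in $\pi_{2p-3}bu=0$. Since $\Rcal_1\to\Rcal_c$ is a nonequivariant equivalence for $c<p$, we must have $c\ge p$. The case $H=G$, $j=0$, $m=1$ then gives $c\ge w_p(G)$.

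It remains to consider exactness. Since $(1-e)bu\simeq*$, the map $(1-e)\delta_0$ has trivial source. For $k\ge1$, the map $(1-e)\delta_k$ is a shift of $(1-e)\Rcal_{p^{k-1}}\to(1-e)\Rcal_{p^k}$. If $w_p(G)=p$, these maps are null, so \eqref{eq: complex} is $G$-exact by Theorem~\ref{thm: splitting}(2). Conversely, exactness at $k=1$ implies that $\pi_1^G(bu/\Rcal_1)\to\pi_1^G(bu/\Rcal_p)$ is zero. Every Brauer relation is the boundary of an element of the first group, and so it vanishes in $\Lambda_p(G)$.
\end{proof}

The argument also proves a fact that we will need in Section~\ref{sec: constant}:
\begin{equation}\label{eq: one relation}
w_p(G)=\min\{\,w\ge p\mid 1-e_G\text{ maps to zero in }\Lambda_w(G)\,\}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor: unreduced}]
We first check that the $G$-spectrum $\Sp^m$ is built from finitely many suspensions of spectra $\Sigma^\infty_+B_G\Gamma$ with $\Gamma$ finite. Filter $\Sp^m(Y)$ by the number $j$ of distinct points in a configuration. The subquotients have the form $(Y^{\wedge j}/\Delta)\wedge_{\Sigma_j}T_+$, where $\Delta$ is the fat diagonal and $T$ is a finite set. The action of $\Sigma_j$ is free away from the basepoint, so we may smash with $(E_G\Sigma_j)_+$ before taking orbits. Write $\Delta$ as the homotopy colimit of the partial diagonals. This builds $\Sp^m$ from finitely many suspensions of spectra
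\[
V\longmapsto(E_G\Gamma)_+\wedge_\Gamma(S^V)^{\wedge i},
\]
where $\Gamma\le\Sigma_j$ permutes the $i$ factors. For $i=1$ this is $\Sigma^\infty_+B_G\Gamma$. If $V$ is a multiple of the regular representation, then the graph of any homomorphism $H\to\Gamma$ fixes a subspace of $V^i$ of dimension $i\dim V^H$. So for $i>1$ all the geometric fixed points vanish, as required.

Let $J_m$ be the fiber of $\Rcal_m\to\Sp^m$. The pushout identifies $J_\infty/J_m$ with the fiber of $A_m\to H\underline{\Z}$. It identifies the complex associated to the filtration $\{J_{p^k}\}$ with $\{T(k)\}$.

Over a $p$-group, $J_m$ is $p$-cofree for finite $m$, by the first paragraph. The spectrum $J_\infty$ is $0$-connective, satisfies the analogue of Theorem~\ref{thm: completion}(2), and has underlying infinite loop space $BU$. Nonequivariantly, $J_m/J_{m-1}$ vanishes unless $m$ is a power of $p$, and $T(k)$ is a retract of $\Mbar(k)$ \cite{AL10}. These are all the facts used in Section~\ref{sec: exact}, so Lemma~\ref{lem: Borel} and Proposition~\ref{prop: exact} hold for $\{J_m\}$.

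The maps $\Rcal_m\to\Sp^m$ are multiplicative. Hence there are pairings $\Rcal_n\wedge J_m\to J_{nm}$, and Lemma~\ref{lem: complement} holds for $\{J_m\}$. If $C\ne1$, then $\eps_C$ maps to zero in $\pi_0^{C\times P}\Sp^1$, and so $\eps_CJ_m\simeq\eps_C\Rcal_m$. Thus Corollary~\ref{cor: detection} holds for $J_n/J_m$, with $\Rcal_n/\Rcal_m$ in the summands where $C\ne1$. The arguments above for exactness and for \eqref{eq: kernels} now apply. In particular, $J_\infty\to J_\infty/J_1$ and $J_\infty/J_m\to J_\infty/J_{w_p(G)m}$, for $m\ge1$, are zero on homotopy groups.
\end{proof}

\subsection{Computing the constant}\label{sec: constant}

We finish by proving Theorem~\ref{thm: solvable}. The relations used for the upper bound are among those that Langlands and Deligne found for solvable groups; see \cite[Section~1]{Deligne} and \cite{KZ}. The lower bound comes from the following test.

\begin{lemma}\label{lem: test}
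Let $(H,h)$ be a nonprincipal pair in $G$, and let $\pp$ be a maximal ideal of $\Ocal$. Suppose that an additive map $f\colon RU(H)\to\Ocal/\pp$ takes each linear character $\chi$ to $\chi(h)$, and that it vanishes on all representations of dimension at most $b$ that are induced from proper subgroups. Then $w_p(G)>b$.
\end{lemma}

\begin{proof}
Send $[H,W]$ to $f(W)$, and send $[K,W]$ to zero for $K<H$. This respects \eqref{eq: relations} and defines a map $\Lambda_b(H)\to\Ocal/\pp$. Its composite with $D(H)\to\Lambda_b(H)$ is $\varphi_{H,h}$ modulo $\pp$, which takes $1-e_H$ to $1$. Hence $1-e_G$ is nonzero in $\Lambda_b(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: solvable}]
For the lower bound, let $V\rtimes L$ be a subquotient as in the definition of $v_p(G)$. If $L$ acts trivially, then $|V|=q$, and we may assume $q\ne p$. Apply Lemma~\ref{lem: test} to a subgroup $H$ of order $q$, with $h=1$, $f=\dim$, and $b=q-1$.

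Suppose that $L$ acts nontrivially. Choose $H\le G$ of least order with a surjection $\pi\colon H\to V\rtimes L$. Every maximal subgroup of $H$ then contains $\ker\pi$. Let $N$ be the smallest normal subgroup of $H$ with nilpotent quotient, so that $N\le[H,H]$ and $\pi(N)=V$. Let $h\in H$ be a $p'$-element whose image generates the $p'$-part of $L$. The pair $(H,h)$ is nonprincipal, since $H$ is not nilpotent. Let $f(W)$ be the trace of $h$ on $W^N$, taken modulo $\pp$. It has the required values on linear characters.

A properly induced representation has the form $W=\Ind_K^HW'$ with $K$ maximal. Either $\pi(K)$ is a complement to $V$, so that $[H:K]=|V|$, or $\pi(K)$ contains $V$. If $0<\dim W<|V|$, we are in the second case. Then $K$ contains $N$ and is normal of prime index, and $W^N=\Ind_K^H(W'^N)$. If the index is not $p$, then $h\notin K$ and the trace vanishes. If the index is $p$, we can choose $p$-elements as coset representatives. They commute with $h$ modulo $N$, so the trace is a multiple of $p$. Lemma~\ref{lem: test} gives $w_p(G)\ge|V|$.

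For the upper bound, let $G$ be solvable, put $v=v_p(G)$, and use induction on $|G|$. The kernel $\mathfrak{k}$ of $D(G)\to\Lambda_v(G)$ is an ideal. By \eqref{eq: one relation}, we must show that $1-e\in\mathfrak{k}$. If not, then some maximal ideal $\mm$ contains both $e$ and $\mathfrak{k}$.

For $K<G$ and $y\in D(K)$, the inductive hypothesis gives
\[
(1-e)\tr_K^Gy=\tr_K^G\bigl((1-e_K)y\bigr)\in\mathfrak{k}.
\]
So $\mm$ contains all proper transfers. It follows that $\mm=\varphi_{G,h}^{-1}(\pp)$ for some $p'$-element $h$ and some $\pp$. The pair $(G,h)$ is nonprincipal, because $e\in\mm$.

Let $V$ be a minimal normal subgroup of $G$; it is an elementary abelian $q$-group. By induction, the inflation of $1-e_{G/V}$ lies in $\mathfrak{k}$. If $(G/V,hV)$ were nonprincipal, then $\varphi_{G,h}$ would take this element to $1$. Hence $(G/V,hV)$ is principal.

We claim that $V$ has a complement $L$. If $V$ is central, then $|V|=q$ and $G$ is nilpotent. Let $L$ be the product of $\langle h\rangle$ and the Sylow $p$-subgroup. It maps onto $G/V$, and it is proper because $(G,h)$ is nonprincipal. So it is a complement, and $q\ne p$. If $V$ is not central, then $G$ is not nilpotent. Since $G/V$ is nilpotent, $V$ is not contained in the Frattini subgroup. Any maximal subgroup that does not contain $V$ is then a complement.

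In both cases $L$ is $p$-elementary and acts irreducibly on $V$, so $|V|\le v$. For $\lambda\in\widehat V$ with stabilizer $L_\lambda$, let $\tilde\lambda$ be the extension to $VL_\lambda$ that is trivial on $L_\lambda$. Decomposing $\C[G/L]$ under $V$ gives
\[
\Ind_L^G1\cong\bigoplus_{\lambda\in\widehat V/L}\Ind_{VL_\lambda}^G\tilde\lambda.
\]
Both sides have dimension $|V|$, so the element
\[
x=\sum_{\lambda\in\widehat V/L}[VL_\lambda,\tilde\lambda]-[L,1]
\]
lies in $\mathfrak{k}$. Now $\varphi_{G,h}(x)$ is the sum of $\tilde\lambda(h)$ over the $L$-fixed characters $\lambda$. In the central case $h\in L$, and the sum is $q\ne p$. In the other case only the trivial character is fixed, and the sum is $1$. Thus $x\notin\mm$, a contradiction.
\end{proof}

\begin{example}\label{ex: A5}
Let $G$ be the alternating group $\mathfrak{A}_5$. Then $v_p(G)=\max(p,5)$, whereas $w_p(G)=\max(p,6)$.

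For the lower bound, note that a properly induced representation of dimension at most $5$ is induced from $\mathfrak{A}_4$. We can therefore apply Lemma~\ref{lem: test} with $b=5$ and with $f$ the trace of a $5$-cycle.

For the upper bound, Theorem~\ref{thm: solvable} applies to all proper subgroups. As in its proof, it is then enough to find an element that vanishes in $\Lambda_6(G)$ and on which every $\varphi_{G,h}$ takes the value $1$. Let $\omega$ be a nontrivial linear character of $\mathfrak{A}_4$, and let $D_{10}$ be a dihedral subgroup of order $10$. Since $\Ind_{D_{10}}^G1\cong1\oplus\Ind_{\mathfrak{A}_4}^G\omega$, the element $[G,1]+[\mathfrak{A}_4,\omega]-[D_{10},1]$ has both properties.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABL} G. Arone, E. Belmont, and K. Lesh, \emph{On the subquotients of the stable rank filtration}, arXiv:2612.48638.

\bibitem{AL07} G. Arone and K. Lesh, \emph{Filtered spectra arising from permutative categories}, J. Reine Angew. Math. 604 (2007), 73--136.

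\bibitem{AL10} G. Arone and K. Lesh, \emph{Augmented $\Gamma$-spaces, the stable rank filtration, and a $bu$ analogue of the Whitehead conjecture}, Fund. Math. 207 (2010), 29--70.

\bibitem{Atiyah} M. F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. IH\'ES 9 (1961), 23--64.

\bibitem{BJLSW} J. Bergner, R. Joachimi, K. Lesh, V. Stojanoska, and K. Wickelgren, \emph{Fixed points of $p$-toral groups acting on partition complexes}, Contemp. Math. 641 (2015), 83--96.

\bibitem{Deligne} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Lecture Notes in Math. 349, Springer, 1973, 501--597.

\bibitem{Dress} A. Dress, \emph{The ring of monomial representations I. Structure theory}, J. Algebra 18 (1971), 137--157.

\bibitem{Feshbach} M. Feshbach, \emph{The Segal conjecture for compact Lie groups}, Topology 26 (1987), 1--20.

\bibitem{HO} M. Hausmann and D. Ostermayr, \emph{Filtrations of global equivariant $K$-theory}, Math. Z. 295 (2020), 161--210; arXiv:1510.04011.

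\bibitem{KZ} H. Koch and E.-W. Zink, \emph{Extendible functions and local root numbers: remarks on a paper of R. P. Langlands}, arXiv:2112.14739.

\bibitem{Kuhn82} N. J. Kuhn, \emph{A Kahn--Priddy sequence and a conjecture of G. W. Whitehead}, Math. Proc. Cambridge Philos. Soc. 92 (1982), 467--483.

\bibitem{Kuhn15} N. J. Kuhn, \emph{The Whitehead conjecture, the tower of $S^1$ conjecture, and Hecke algebras of type A}, J. Topol. 8 (2015), 118--146.

\bibitem{KP} N. J. Kuhn and S. B. Priddy, \emph{The transfer and Whitehead's conjecture}, Math. Proc. Cambridge Philos. Soc. 98 (1985), 459--480.

\bibitem{MSZ} J. P. May, V. P. Snaith, and P. Zelewski, \emph{A further generalization of the Segal conjecture}, Quart. J. Math. Oxford (2) 40 (1989), 457--473.

\bibitem{Rognes} J. Rognes, \emph{A spectrum level rank filtration in algebraic $K$-theory}, Topology 31 (1992), 813--845.

\bibitem{Sch17} S. Schwede, \emph{Equivariant properties of symmetric products}, J. Amer. Math. Soc. 30 (2017), 673--711.

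\bibitem{Sch18} S. Schwede, \emph{Global Homotopy Theory}, Cambridge University Press, 2018.

\bibitem{Sch26} S. Schwede, \emph{A Real-global equivariant Segal--Becker splitting, explicit Brauer induction, and global Adams operations}, arXiv:2603.17848.

\bibitem{Segal73} G. Segal, \emph{The stable homotopy of complex projective space}, Quart. J. Math. Oxford (2) 24 (1973), 1--5.

\bibitem{Segal74} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\end{thebibliography}

\end{document}
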